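\documentclass{amsart}
\usepackage{amssymb}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\V{{\mathbb V}}\def\M{{\mathcal M}}\def\X{{\mathcal X}}\def\cO{{\mathcal O}}
\def\G{\Gamma}\def\D{\Delta}\def\n{{\mathfrak n}}\def\Sp{{\mathrm{Sp}}}
\newcommand\Pic{\operatorname{Pic}}\newcommand\Alb{\operatorname{Alb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Generic Relative Braid Groups are not K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to being a K\"ahler group that applies to pullbacks of
mapping class groups of every genus. It shows that the fundamental group of the
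fiberwise configuration space of $n\ge2$ points of a Kodaira fibration with
Zariski dense monodromy has no K\"ahler subgroup of finite index. When $n=2$,
all of these subgroups have quadratically presented unipotent completions, and
the prime-to-$p$ completion of the group is that of a smooth projective surface
in characteristic $p$ for almost every $p$. We also show that, for $n\neq1$, a
K\"ahler subgroup of the genus $3$ mapping class group with $n$ marked points is
virtually a surface group if it has Zariski dense symplectic image and contains
a pseudo-Anosov element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $g\ge2$ and $n\ge0$. Let $\G_{g,n}$ be the pure mapping class group of a
closed oriented surface of genus $g$ with $n$ marked points. Forgetting the
points gives Birman's exact sequence
$$
1\to P_{g,n}\to\G_{g,n}\to\G_g\to1,
$$
whose kernel is the pure braid group of the surface. Pulling back along a
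homomorphism $\phi:Q\to\G_g$ gives an extension
$$
G_n(\phi):=Q\times_{\G_g}\G_{g,n}
$$
of $Q$ by $P_{g,n}$. We call it a {\em relative braid group}. When $\phi$ is the
identity, it is $\G_{g,n}$. When $\phi$ is the monodromy of a Kodaira fibration
$S\to B$, it is the fundamental group of the variety of $n$-tuples of distinct
points of $S$ that lie in one fiber.

A group is {\em K\"ahler} if some compact K\"ahler manifold has it as fundamental
group. Hain \cite{hain} proved that $\G_{3,n}$ is not K\"ahler, and that the same
holds for its finite index subgroups that contain the Johnson kernel. His
obstruction is a cubic relation in the relative completion. He also showed that
there are no such relations when $g\ge4$, and asked whether $\G_{g,n}$ is then
K\"ahler. This paper does not answer that question. It provides a different
obstruction, which works in all genera and in the absence of cubic relations,
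but which requires the vanishing of one characteristic class.

Call a homomorphism to $\G_{g,n}$ {\em dense} if its composite with
$\G_{g,n}\to\Sp_g(\Z)$ has Zariski dense image in $\Sp_g$. Let
$\lambda\in H^2(\G_g;\Q)$ be the first Chern class of the Hodge bundle.

\begin{bigtheorem}
\label{thm:main}
Suppose that $\phi:Q\to\G_g$ is dense and that $\phi^*\lambda^2=0$ in
$H^4(Q;\Q)$. If $n\ge2$, then no finite index subgroup of $G_n(\phi)$ is
K\"ahler.
\end{bigtheorem}

The condition on $\lambda^2$ is automatic when $g\le3$. It is also automatic, in
every genus, when $Q$ is a surface group. For each $g\ge3$ there are Kodaira
fibrations whose monodromy has finite index image in $\G_g$. For these,
$G_n(\phi)$ maps onto a finite index subgroup of $\G_{g,n}$.

The next result shows how closely these groups resemble K\"ahler groups when
$n=2$.

\begin{bigtheorem}
\label{thm:invisible}
Let $\phi$ be the monodromy of any Kodaira fibration and set $G=G_2(\phi)$.
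\begin{enumerate}
\item The complex unipotent completion of every finite index subgroup of $G$ is
quadratically presented.
\item $G$ is the fundamental group of the smooth locus of a normal compact
Moishezon threefold with one singular point.
\item For all but finitely many primes $p$, there is a smooth projective surface
over $\overline{\F}_p$ whose prime-to-$p$ fundamental group is the prime-to-$p$
completion of $G$.
\end{enumerate}
\end{bigtheorem}

So a finitely presented group can be projective in almost every characteristic,
in the sense of (3), and still have no K\"ahler subgroup of finite index. The
purity statement that underlies Hain's obstruction also holds for $G$ with
symplectic coefficients (Proposition~\ref{prop:purity}).

Theorem~\ref{thm:main} is deduced from a factorization theorem. Call a
homomorphism to $\G_{g,n}$ {\em big} if it is dense and its image contains a
pseudo-Anosov element. A subgroup is big if its inclusion is.

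\begin{bigtheorem}
\label{thm:factor}
Suppose that $X$ is a connected compact K\"ahler manifold, that $n\neq1$, and
that $\rho:\pi_1(X)\to\G_{g,n}$ is big. Let $k\ge0$ be the largest integer for
which $\rho^*\lambda^k\neq0$ in $H^{2k}(X;\Q)$. Then there are a finite
unramified covering $X'\to X$ and a holomorphic map of $X'$ onto a projective
variety $Z$ of dimension $\max(k,1)$ such that the restriction of $\rho$ to
$\pi_1(X')$ factors through $\pi_1(Z)$.
\end{bigtheorem}

The point is that $\dim Z$ is determined by the image of $\rho$ in $\G_g$: the
marked points contribute nothing. In particular, $\dim Z\le g-2$ when $g\ge3$. In
genus $3$ this extends Hain's theorem, for $n\neq 1$, to a class of subgroups
that need not have finite index.

\begin{bigtheorem}
\label{thm:genus3}
If $n\neq1$, then every big K\"ahler subgroup of $\G_{3,n}$ has a finite index
subgroup that is the fundamental group of a compact Riemann surface.
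\end{bigtheorem}

The holomorphic rigidity theorem of Daskalopoulos and Mese \cite{dm} reduces
Theorem~\ref{thm:factor} to a statement about complete subvarieties of moduli
spaces. What has to be shown is that, for a Kodaira fibration with dense
monodromy, every divisor in $S\times_BS$ meets the diagonal. A divisor that
missed it would give a holomorphic family of projective structures on the
fibers. That in turn would give a holomorphic connection on a line bundle of
positive degree.

Several ideas used here are borrowed. The description of projective structures
by trivializations near the diagonal is in \cite{biswas-raina}. Their relation to
connections on the determinant of the Hodge bundle goes back to \cite{bs,zt}.
Keel \cite{keel} found a line bundle on the square of a curve, trivial on the
diagonal, that is semi-ample in characteristic $p$ but not in characteristic
zero. Ours is a second order, relative analogue of his example. Zaal \cite{zaal}
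and Choi \cite{choi} used contractions of this kind to build complete families
of curves in characteristic $p$. The use of hyperplane sections that avoid a
small boundary follows Toledo \cite{toledo}. Finally, Arapura \cite{arapura}
proved by a different method that $P_{g,n}$ is not K\"ahler when $n\ge2$. This is
the case where $Q$ is trivial.

\section{Preliminaries}

Varieties are complex, except in Section~\ref{sec:char_p}. Base points are
suppressed.

\subsection{Moduli spaces}

Fix $m\ge3$. The level $m$ subgroup $\G_{g,n}[m]$ is torsion free and acts freely
on Teichm\"uller space $\X_{g,n}$. The quotient $\M_{g,n}[m]$ is a smooth
quasi-projective variety that carries a universal curve. The variety
$\M_{g,2}[m]$ is the complement of the diagonal in the fiber square of the
universal curve over $\M_g[m]$.

The class $\lambda$ is ample on every complete subvariety of $\M_g[m]$. Indeed,
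the period map has finite fibers, and the determinant of the Hodge bundle is
ample on the moduli space of abelian varieties. Looijenga \cite{looijenga} proved
that
\begin{equation}
\label{eqn:looijenga}
\lambda^{g-1}=0\quad\text{in }H^{2g-2}(\G_g;\Q).
\end{equation}

\subsection{Kodaira fibrations}
\label{sec:kodaira}

A {\em Kodaira fibration} is a non-isotrivial smooth family $f:S\to B$ of
projective curves of genus $g\ge2$ over a smooth projective curve. Set
$\omega=\omega_{S/B}$. The degree of $\det f_*\omega$ is positive, and $\omega$
is ample on $S$ by Arakelov's theorem \cite{arakelov}.

When $g\ge3$, the boundary of the Satake compactification of $\M_g[m]$ has
codimension $2$. A general linear curve section $B$ therefore lies in $\M_g[m]$,
and $\pi_1(B)\to\G_g[m]$ is surjective by the Lefschetz theorem \cite{smt}. This
gives Kodaira fibrations with dense monodromy.

We use the following notation throughout:
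$$
W=S\times_BS,\qquad U=W-\D,\qquad
L=p_1^*\omega\otimes p_2^*\omega\otimes\cO(2\D).
$$
Here $\D\cong S$ is the diagonal and $p_1,p_2:W\to S$ are the projections. The
homotopy sequence of $U\to B$ identifies $\pi_1(U)$ with $G_2(\phi)$, where
$\phi$ is the monodromy.

The conormal bundle of $\D$ is $\omega$. So $L|_\D$ has a canonical
trivialization, given in a fiber coordinate by $dx\otimes dy/(x-y)^2$. The
involution $\iota$ of $W$ that exchanges the factors acts on $L$ and fixes this
trivialization. A section of a power of $L$ is {\em symmetric} if $\iota$ fixes
it.

\subsection{Big homomorphisms}
\label{sec:big}

Being dense and being big are both inherited by restrictions to finite index
subgroups. A subgroup of $\G_{g,n}$ that contains a pseudo-Anosov element is
either virtually cyclic or contains two independent ones \cite{mp}. The image of
a big homomorphism is therefore of the second kind.

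For $n\ge1$, the group $P_{g,n}$ contains pseudo-Anosov elements, obtained by
pushing a marked point along a filling loop \cite{kra}. It also contains
non-abelian free groups. For $n\ge2$ it contains $\Z^2$, because the Dehn twist
about the boundary of a disk that holds two marked points commutes with a push
of that disk. So when $n\ge2$, no finite index subgroup of $P_{g,n}$ embeds in
the fundamental group of a compact Riemann surface.

\section{Divisors that Miss the Diagonal}
\label{sec:divisors}

The goal of this section is the following result.

\begin{theorem}
\label{thm:divisor}
If $f:S\to B$ is a Kodaira fibration with dense monodromy, then every non-zero
effective divisor in $W$ meets $\D$.
\end{theorem}

Some hypothesis on the monodromy is needed. If $S$ has a fiberwise involution
without fixed points, then its graph misses $\D$.

\subsection{Line bundles on the fiber square}

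\begin{lemma}
\label{lem:pic}
Suppose that $f$ has dense monodromy and a section. If $D$ is a non-zero
effective divisor in $W$ that misses $\D$, then for some $e\ge1$ there is a
symmetric section $s$ of $L^e$ with $s|_\D=1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a section of $f$ and let $J\to B$ be the relative jacobian.
Modulo pullbacks along $p_1$ and $p_2$, each line bundle on $W$ is represented by
a unique one that is trivial on $\sigma\times_BS$ and on $S\times_B\sigma$. Such
bundles correspond to $B$-morphisms $S\to J$ that take $\sigma$ to zero, and
hence to endomorphisms of $J$. The bundle $\cO(\D)$ corresponds to the identity.

An endomorphism of $J$ is determined by its action on the integral first
homology of a fiber, and this action commutes with the monodromy. By density, it
is multiplication by an integer. Consequently
$$
\cO(D)\cong\cO(e\D)\otimes p_1^*N_1\otimes p_2^*N_2
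$$
for some $e\in\Z$ and $N_1,N_2\in\Pic S$. Since $D$ misses $\D$, restriction to
$\D$ gives $N_1\otimes N_2\cong\omega^e$. Therefore
$$
\cO(D+\iota D)\cong L^e.
$$

Every fiber of $p_1$ meets $\D$, so $D$ contains none of them. Thus $D\to S$ is
finite and surjective, and $L^e$ has positive degree on the fibers of $p_1$. That
degree is $2ge$, so $e\ge1$.

Let $s$ be a section of $L^e$ with divisor $D+\iota D$. Its restriction to $\D$
is a non-zero constant, which we normalize to be $1$. The section $\iota^*s$ has
the same divisor and the same restriction to $\D$. So it equals $s$.
\end{proof}

\subsection{A connection on the Hodge line bundle}

The next statement holds for every smooth family of curves over a smooth base
curve.

\begin{proposition}
\label{prop:connection}
If $e\ge1$ and $L^e$ has a symmetric section $s$ with $s|_\D=1$, then
$\det f_*\omega$ has a holomorphic connection.
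\end{proposition}

\begin{proof}
By a {\em chart} we mean a disk $V\subset B$ together with a flat symplectic
basis $a_1,\dots,a_g,b_1,\dots,b_g$ of the integral first homology of the fibers
over $V$. A chart determines normalized abelian differentials $v_1,\dots,v_g$, a
period matrix $\tau$, and a frame
$$
\epsilon_V=v_1\wedge\dots\wedge v_g
$$
of $\det f_*\omega$. It also determines the fundamental bidifferential
$\beta_V$. This is the unique section of $L$ over $V$ that restricts to $1$ on
$\D$ and has vanishing $a$-periods. It is symmetric, it depends holomorphically
on the point of $V$, and
$$
\int_{x\in b_k}\beta_V(x,y)=2\pi i\,v_k(y).
$$
These classical facts can be found in \cite{fay}.

Near $\D$, the quotient $s/\beta_V^e$ is a holomorphic function that is invariant
under $\iota$ and equals $1$ on $\D$. Let $I$ be the ideal sheaf of $\D$. Since
$\iota$ acts as $-1$ on $I/I^2$, the function $s/\beta_V^e-1$ lies in $I^2$. As
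$I^2/I^3=\omega^2$, we can define a holomorphic family of quadratic differentials
$q_V\in H^0(V,f_*\omega^2)$ by
$$
s/\beta_V^e\equiv1+e\,q_V \bmod I^3.
$$

Let $V'$ be another chart. On a component of the overlap, write $a'=Cb+Ea$, where
$C$ and $E$ are integer matrices. The matrix of $a'$-periods of the $v_j$ is
$C\tau+E$. Set $M=(C\tau+E)^{-1}C$. Comparing $a'$-periods gives
$$
\epsilon_{V'}=\det(C\tau+E)^{-1}\epsilon_V,\qquad
\beta_{V'}=\beta_V-2\pi i\sum_{j,k}M_{jk}\,v_j(x)v_k(y).
$$
The second formula implies that
\begin{equation}
\label{eqn:q}
q_{V'}=q_V+2\pi i\sum_{j,k}M_{jk}\,v_jv_k.
\end{equation}

The dual of the Kodaira--Spencer map is a globally defined $\cO_B$-linear map
$f_*\omega^2\to\Omega^1_B$. By the formula for the derivative of the period map,
it takes $v_jv_k$ to $c\,d\tau_{jk}$, where $c$ is a universal non-zero constant.
Let $\kappa$ be the multiple of it for which
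$2\pi i\,\kappa(v_jv_k)=d\tau_{jk}$. Set $\eta_V=\kappa(q_V)$, a holomorphic
$1$-form on $V$. By (\ref{eqn:q}) and the symmetry of $\tau$,
$$
\eta_{V'}-\eta_V=\operatorname{tr}(M\,d\tau)=d\log\det(C\tau+E).
$$
This says exactly that the formulas $\nabla\epsilon_V=-\eta_V\otimes\epsilon_V$
agree on overlaps. They define the required connection.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:divisor}}

Suppose that $D$ misses $\D$. After a finite base change we may assume that $f$
has a section. This replaces the monodromy group by a finite index subgroup, and
the pullback of $D$ still misses the diagonal. By Lemma~\ref{lem:pic} and
Proposition~\ref{prop:connection}, $\det f_*\omega$ has a holomorphic connection.
Its degree is then zero, which contradicts Section~\ref{sec:kodaira}. \qed

\begin{corollary}
\label{cor:dimension}
Suppose that $n\neq1$ and that $Z$ is a complete irreducible subvariety of
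$\M_{g,n}[m]$ with image $Y$ in $\M_g[m]$. If the monodromy over the smooth locus
of $Y$ is dense, then $\dim Z=\dim Y$.
\end{corollary}

\begin{proof}
There is nothing to prove when $n=0$. For $j\ge1$, the fibers of
$\M_{g,j+1}[m]\to\M_{g,j}[m]$ are affine curves, so this map is finite on
complete subvarieties. We may therefore assume that $n=2$.

Density implies that $\dim Y\ge1$. Let $B$ be a general linear curve section of a
projective resolution of $Y$. By the Lefschetz theorem, the pullback $S\to B$ of
the universal curve has dense monodromy. If $\dim Z>\dim Y$, then every fiber of
$Z\to Y$ has positive dimension. In that case $Z\times_YB$ is a complete
subvariety of $U$ of dimension at least $2$. Since $U$ is an irreducible
threefold that is not complete, $Z\times_YB$ contains a divisor of $W$. This
contradicts Theorem~\ref{thm:divisor}.
\end{proof}

\section{Relative Braid Groups are not K\"ahler Groups}

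\subsection{Holomorphic rigidity}

Give $\X_{g,n}$ the Weil--Petersson metric. We need the compact case of
\cite[Cor.~1.3]{dm}.

\begin{theorem}[Daskalopoulos, Mese]
\label{thm:dm}
Let $X$ be a connected compact K\"ahler manifold with universal covering
$\widetilde X$. If the image of $\rho:\pi_1(X)\to\G_{g,n}$ contains two
independent pseudo-Anosov elements, then there is a $\rho$-equivariant
pluriharmonic map $\widetilde X\to\X_{g,n}$. If its real rank is at least $3$ at
some point, it is holomorphic or anti-holomorphic.
\end{theorem}

Maps of smaller rank are treated in the appendix.

\subsection{Proof of Theorem~\ref{thm:factor}}

Replace $X$ by the covering that corresponds to $\rho^{-1}(\G_{g,n}[m])$. This
does not change $k$. By Section~\ref{sec:big} and Theorem~\ref{thm:dm}, $\rho$ is
induced by a pluriharmonic map
$$
u:X\to\M_{g,n}[m].
$$
If $u$ has real rank at most $2$ everywhere, then $u^*$ kills all $4$-forms and
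$k\le1$. In this case Proposition~\ref{prop:small} completes the proof.

Otherwise $u$ is holomorphic or anti-holomorphic. An orientation reversing
mapping class acts anti-holomorphically on $\M_{g,n}[m]$ and takes $\lambda$ to
$-\lambda$. Composing with one if necessary, we may assume that $u$ is
holomorphic.

The image $Z$ of $u$ is then a projective variety, and $\rho$ factors through
$\pi_1(Z)$. Let $Y$ be the image of $Z$ in $\M_g[m]$. Since $\lambda$ is ample on
$Y$ and $X$ is K\"ahler, $k=\dim Y$. The inverse image in $X$ of the smooth locus
of $Y$ is the complement of a proper analytic subset, so its fundamental group
maps onto $\pi_1(X)$. The monodromy over the smooth locus of $Y$ is therefore
dense. Corollary~\ref{cor:dimension} gives $\dim Z=k\ge1$. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:genus3}}

Suppose that a finite index subgroup of $G_n(\phi)$ is the fundamental group of a
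compact K\"ahler manifold $X$. Let $\rho$ be its projection to $\G_{g,n}$. This is
dense, and it maps $\pi_1(X)\cap P_{g,n}$ isomorphically onto a finite index
subgroup of $P_{g,n}$. So $\rho$ is big. The class $\rho^*\lambda^2$ is pulled
back from $Q$ and therefore vanishes.

By Theorem~\ref{thm:factor}, after passing to a finite covering, $\rho$ factors
through the fundamental group of a projective curve. Normalizing, we may take
that curve to be smooth. Then a finite index subgroup of $P_{g,n}$ embeds in the
fundamental group of a compact Riemann surface. Since $n\ge2$, this contradicts
Section~\ref{sec:big}. Theorem~\ref{thm:main} follows.

Now let $\pi_1(X)$ be a big K\"ahler subgroup of $\G_{3,n}$, where $n\neq1$. By
(\ref{eqn:looijenga}), $k\le1$. Theorem~\ref{thm:factor} gives a holomorphic map
of a finite covering $X'$ onto a curve $Z$, which we again take to be smooth.
The map $\pi_1(X')\to\pi_1(Z)$ has finite index image. It is injective because
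the inclusion of $\pi_1(X')$ into $\G_{3,n}$ factors through it. This proves
Theorem~\ref{thm:genus3}. \qed

\section{Weights and Quadratic Presentations}

In this section and the next, $f:S\to B$ is an arbitrary Kodaira fibration. Here
we prove the first two assertions of Theorem~\ref{thm:invisible}.

\begin{proposition}
\label{prop:purity}
Let $U'\to U$ be a finite unramified covering. If $\V$ is the pullback to $U'$ of
a polarized variation of Hodge structure of weight $w$ over $B$, then
$H^j(U',\V)$ is pure of weight $w+j$ for $j\le2$.
\end{proposition}

\begin{proof}
Let $W'$ be the normalization of $W$ in $U'$. Since $\D$ is smooth, both $W'$ and
the reduced divisor $\D'=W'-U'$ are smooth and projective. On each component of
$\D'$, a positive power of the conormal bundle is the pullback of $\omega$ along
a finite map. So the conormal bundle of $\D'$ is ample.

The variation $\V$ extends to $W'$. Consider the Gysin sequence
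$$
H^j(W',\V)\to H^j(U',\V)\to H^{j-1}(\D',\V)(-1)
\overset{\gamma}{\longrightarrow}H^{j+1}(W',\V).
$$
The composite of $\gamma$ with restriction to $\D'$ is cup product with the first
Chern class of the normal bundle. Since $\D'$ has dimension $2$, the hard
Lefschetz theorem with coefficients in $\V$ (see \cite[\S2]{zucker}) shows that
this composite is injective when $j-1\le1$. Thus $H^j(U',\V)$ is a quotient of
the pure Hodge structure $H^j(W',\V)$ when $j\le2$.
\end{proof}

Let $\n$ be the Lie algebra of the unipotent completion of $\pi_1(U')$. It carries
a mixed Hodge structure \cite{morgan}. The natural map
$H^j(\n)\to H^j(U';\Q)$ is a morphism of mixed Hodge structures that is
bijective for $j=1$ and injective for $j=2$. By the proposition, $H^j(\n)$ is pure
of weight $j$ for $j\le2$. So the associated weight graded Lie algebra is
generated in weight $-1$, and its minimal relations have weight $-2$. Over $\C$,
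the Lie algebra $\n$ is the degree completion of this graded Lie algebra (see
\cite[\S\S3--4]{hain}). This proves assertion (1).

Since the conormal bundle of $\D$ is ample, Grauert's criterion \cite{grauert}
contracts $\D$ to a point of a normal compact complex space. That space is
bimeromorphic to $W$, and so is Moishezon. The point is singular: otherwise $\D$
would be uniruled, whereas $S$ contains no rational curve. The smooth locus is
therefore $U$. This proves assertion (2).

\section{Relative Braid Groups in Positive Characteristic}
\label{sec:char_p}

Over $\C$, Proposition~\ref{prop:connection} implies that $\D$ lies in the base
locus of every positive power of $L$. (Symmetrize a section that does not vanish
on $\D$.) In positive characteristic the opposite happens.

\begin{proposition}
\label{prop:char_p}
Let $S\to B$ be a smooth family of projective curves over a smooth projective
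curve over $\overline{\F}_p$. If $\omega_{S/B}$ is ample, then $U$ contains a
smooth projective surface $X$ for which $X\to U$ induces an isomorphism on
\'etale fundamental groups.
\end{proposition}

\begin{proof}
The bundle $L(-2\D)=p_1^*\omega\otimes p_2^*\omega$ is ample, and $L|_\D$ is
trivial. So $L$ is nef, and it is big on every subvariety that is not contained
in $\D$. Keel's theorem \cite[Thm.~0.2]{keel} says that a nef line bundle on a
projective scheme in characteristic $p$ is semi-ample if it is semi-ample on its
exceptional locus. This locus is the reduced union of the subvarieties on which
the bundle is not big. Here it is $\D$, so $L$ is semi-ample.

Let $W\to\overline W$ be the associated morphism with connected fibers onto a
normal projective variety. The curves that it contracts are exactly those in
$\D$. So it takes $\D$ to a point and maps $U$ isomorphically onto the complement
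of that point. A general hyperplane section $X$ of $\overline W$ misses the point
and is smooth.

The threefold $\overline W$ has depth at least $2$ at all closed points, and
depth $3$ at those of $X$. Under these conditions Grothendieck's Lefschetz theorem
\cite[Exp.~X, \S2; Exp.~XII, \S3]{sga2} identifies $\pi_1(X)$ with
$\varprojlim\pi_1(N)$, where $N$ runs over the open neighbourhoods of $X$ in
$\overline W$. We may restrict to those contained in $U$. Since $X$ is ample,
$U-N$ is finite. Purity of the branch locus gives $\pi_1(N)\cong\pi_1(U)$, and the
result follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:invisible}}

Spread the Kodaira fibration out over a finitely generated subring $R$ of $\C$.
After localizing $R$, we may assume that $B$ is smooth and projective over $R$,
that $S$ is smooth and projective over $B$, and that $\omega$ is ample relative
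to $R$. For all but finitely many $p$ there is a homomorphism
$R\to\overline{\F}_p$.

The scheme $U$ is the complement of a smooth relative divisor in a smooth proper
$R$-scheme. So specialization identifies the prime-to-$p$ fundamental groups of
its fibers over $\C$ and over $\overline{\F}_p$ \cite[Exp.~XIII, \S2]{sga1}. The
first of these is the prime-to-$p$ completion of $G$. Assertion (3) now follows
from Proposition~\ref{prop:char_p}. \qed

\section{Speculation}

Theorem~\ref{thm:main} does not apply to $\G_{g,n}$ itself when $g\ge4$, because
$\lambda^2$ is then non-zero. Suppose that $n\neq1$ and that a finite index
subgroup of $\G_{g,n}$ is K\"ahler. No finite index subgroup of it embeds in a
surface group. So the proof of Theorem~\ref{thm:factor} produces a complete
subvariety of $\M_{g,n}[m]$ of dimension at least $2$ that is generically finite
over its image in $\M_g[m]$ and has dense monodromy. The argument of
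Section~\ref{sec:divisors} needs positive dimensional fibers, and says nothing
about such a subvariety.

Theorem~\ref{thm:invisible} suggests that the answer to Hain's question might
depend on the characteristic.

\begin{question}
Are there $g\ge4$ and $p$ for which $\M_g$ over $\overline{\F}_p$ contains a
smooth complete surface with the same prime-to-$p$ fundamental group as the
moduli stack?
\end{question}

\appendix

\section{Pluriharmonic Maps of Small Rank}

Results of the following kind are well known; see \cite{carlson-toledo} for
locally symmetric targets. We include a proof that covers the Weil--Petersson
metric.

\begin{proposition}
\label{prop:small}
Let $X$ be a connected compact K\"ahler manifold and let $u:X\to\M_{g,n}[m]$ be a
pluriharmonic map of real rank at most $2$. If $\rho=u_*$ is dense, then there is
a holomorphic map of $X$ onto a compact Riemann surface $Z$ such that $\rho$
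factors through $\pi_1(Z)$.
\end{proposition}

\begin{proof}
We may assume that $d=\dim X\ge2$. The map $u$ is not constant. If its maximal
rank were $1$, its lift to $\X_{g,n}$ would have image in a geodesic
\cite{sampson}. The image of $\rho$ would act freely and isometrically on an
interval, and so be abelian. Hence the maximal rank is $2$.

Let $x$ be a point of rank $2$ and let $\Pi$ be the image of $du_x$.
Pluriharmonicity says that the restriction of $du$ to $T^{1,0}X$ is killed by
$\nabla^{0,1}$. Applying $\nabla^{0,1}$ again shows that the curvature $R$ of the
target satisfies
$$
R(du\,\bar\xi_1,du\,\bar\xi_2)\,du\,\xi_3=0
\quad\text{for all }\xi_1,\xi_2,\xi_3\in T^{1,0}_xX.
$$
If $du(T^{1,0}_xX)$ were all of $\Pi\otimes\C$, the sectional curvature of $\Pi$
would vanish. But Weil--Petersson sectional curvatures are negative
\cite{wolpert}. So $du$ has complex rank $1$ on $T^{1,0}_xX$, and $\ker du_x$ is a
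complex hyperplane.

The image of the set where $u$ has rank at most $1$ has zero $2$-dimensional
Hausdorff measure \cite[3.4.3]{federer}. So uncountably many non-empty fibers of
$u$ avoid that set. Each of them is a smooth compact complex hypersurface.
Choosing components, we obtain an uncountable family of disjoint connected smooth
hypersurfaces $H_t$, each contracted by $u$. We may assume that they all have the
same integral cohomology class.

We now use an argument of Totaro \cite{totaro}. Fix two members $H_0$ and $H_1$ of
the family. For $t\neq1$, the bundle $\cO(H_t-H_0)$ lies in the kernel of
$\Pic^0X\to\Pic^0H_1$. If this kernel is finite, two of the $H_t$ are linearly
equivalent, and they span a base point free pencil.

If the kernel is infinite, the map of $X$ to the cokernel of
$\Alb H_1\to\Alb X$ is non-constant and contracts $H_1$. Let $\alpha$ be the
pullback of a K\"ahler class along this map, and let $\theta$ be a K\"ahler class
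on $X$. Then
$$
\alpha\cdot H_1\cdot\theta^{d-2}=0=H_1^2\cdot\theta^{d-2}.
$$
The Hodge index theorem rules out $\alpha^2\cdot\theta^{d-2}>0$. So the image of
the map is a curve.

In either case, Stein factorization gives a holomorphic map $h:X\to Z$ with
connected fibers onto a compact Riemann surface that contracts one of the $H_t$.
Since they are cohomologous, it contracts them all. So some $H_t$ is a smooth
fiber of $h$. The quotient of $\pi_1(X)$ by the image of the fundamental group of
a smooth fiber is the orbifold fundamental group of $Z$ determined by the
multiple fibers \cite{catanese}. Thus $\rho$ factors through this orbifold group.
The kernel of its map to $\pi_1(Z)$ is generated by torsion elements. Since
$\G_{g,n}[m]$ is torsion free, $\rho$ factors through $\pi_1(Z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arakelov}
S.~Arakelov: {\em Families of algebraic curves with fixed degeneracies},
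Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 35 (1971), 1269--1293.

\bibitem{arapura}
D.~Arapura: {\em When are braid groups of manifolds K\"ahler?}, arXiv:2007.13857.

\bibitem{bs}
A.~Beilinson, V.~Schechtman: {\em Determinant bundles and Virasoro algebras},
Comm.\ Math.\ Phys.\ 118 (1988), 651--701.

\bibitem{biswas-raina}
I.~Biswas, A.~Raina: {\em Projective structures on a Riemann surface},
Internat.\ Math.\ Res.\ Notices (1996), 753--768.

\bibitem{carlson-toledo}
J.~Carlson, D.~Toledo: {\em Harmonic mappings of K\"ahler manifolds to locally
symmetric spaces}, Publ.\ Math.\ IH\'ES 69 (1989), 173--201.

\bibitem{catanese}
F.~Catanese: {\em Fibred K\"ahler and quasi-projective groups}, Adv.\ Geom.\
(2003), suppl., S13--S27.

\bibitem{choi}
D.~Choi: {\em Complete subvarieties of $M_{g,n}$ and a lifting problem},
preprint, 2023.

\bibitem{dm}
G.~Daskalopoulos, C.~Mese: {\em Rigidity of Teichm\"uller space}, Invent.\ Math.\
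224 (2021), 791--916; arXiv:1502.03367.

\bibitem{fay}
J.~Fay: {\em Theta Functions on Riemann Surfaces}, Lecture Notes in Math.\ 352,
Springer, 1973.

\bibitem{federer}
H.~Federer: {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{smt}
M.~Goresky, R.~MacPherson: {\em Stratified Morse Theory}, Springer, 1988.

\bibitem{grauert}
H.~Grauert: {\em \"Uber Modifikationen und exzeptionelle analytische Mengen},
Math.\ Ann.\ 146 (1962), 331--368.

\bibitem{sga1}
A.~Grothendieck: {\em Rev\^etements \'etales et groupe fondamental} (SGA~1),
Lecture Notes in Math.\ 224, Springer, 1971.

\bibitem{sga2}
A.~Grothendieck: {\em Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux} (SGA~2), North-Holland, 1968.

\bibitem{hain}
R.~Hain: {\em Genus $3$ mapping class groups are not K\"ahler}, arXiv:1305.2052.

\bibitem{keel}
S.~Keel: {\em Basepoint freeness for nef and big line bundles in positive
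characteristic}, Ann.\ of Math.\ 149 (1999), 253--286.

\bibitem{kra}
I.~Kra: {\em On the Nielsen--Thurston--Bers type of some self-maps of Riemann
surfaces}, Acta Math.\ 146 (1981), 231--270.

\bibitem{looijenga}
E.~Looijenga: {\em On the tautological ring of $\M_g$}, Invent.\ Math.\ 121
(1995), 411--419.

\bibitem{mp}
J.~McCarthy, A.~Papadopoulos: {\em Dynamics on Thurston's sphere of projective
measured foliations}, Comment.\ Math.\ Helv.\ 64 (1989), 133--166.

\bibitem{morgan}
J.~Morgan: {\em The algebraic topology of smooth algebraic varieties}, Publ.\
Math.\ IH\'ES 48 (1978), 137--204.

\bibitem{sampson}
J.~Sampson: {\em Some properties and applications of harmonic mappings}, Ann.\
Sci.\ \'Ecole Norm.\ Sup.\ 11 (1978), 211--228.

\bibitem{toledo}
D.~Toledo: {\em Examples of fundamental groups of compact K\"ahler manifolds},
Bull.\ London Math.\ Soc.\ 22 (1990), 339--343.

\bibitem{totaro}
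B.~Totaro: {\em The topology of smooth divisors and the arithmetic of abelian
varieties}, Michigan Math.\ J.\ 48 (2000), 611--624.

\bibitem{wolpert}
S.~Wolpert: {\em Chern forms and the Riemann tensor for the moduli space of
curves}, Invent.\ Math.\ 85 (1986), 119--145.

\bibitem{zaal}
C.~Zaal: {\em A complete surface in $M_6$ in characteristic $>2$}, Compositio
Math.\ 119 (1999), 209--212.

\bibitem{zt}
P.~Zograf, L.~Takhtajan: {\em On the uniformization of Riemann surfaces and the
Weil--Petersson metric on Teichm\"uller and Schottky spaces}, Math.\ USSR-Sb.\ 60
(1988), 297--313.

\bibitem{zucker}
S.~Zucker: {\em Hodge theory with degenerating coefficients: $L_2$ cohomology in
the Poincar\'e metric}, Ann.\ of Math.\ 109 (1979), 415--476.

\end{thebibliography}
\end{document}
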